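# The Lieb–Schupp theorem by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Schupp showed that a reflection symmetric spin system with antiferromagnetic crossing bonds has a singlet ground state with positive semidefinite coefficient matrix, and that all its ground states obey an ice rule. We give a half-page proof that uses only the singular value decomposition and the expansion of $|a-b|^2$. It needs no auxiliary magnetic field, no comparison between different Hamiltonians, no Clebsch–Gordan decomposition and no limit. The Hamiltonian of each half may be complex, provided the reflection includes complex conjugation. The original statement omits this conjugation, and we show by example that it is needed.

## 1. The theorem

Let $V$ be the finite-dimensional Hilbert space of one half of the system. It carries spins $\mathbf s_n=(s_n^x,s_n^y,s_n^z)$ of arbitrary magnitudes, and possibly other degrees of freedom. Put $\mathbf S=\sum_n\mathbf s_n$. Inner products are antilinear in the first argument.

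Fix an orthonormal basis $(e_\alpha)$ in which, as usual, $s_n^x$ and $s_n^z$ are real and $s_n^y$ is imaginary. Let $R=e^{-i\pi S^y}$ and $\Theta v=R\bar v$. The map $\Theta$ is time reversal and is antiunitary. Conjugation reverses $s_n^y$, and $R$ reverses $s_n^x$ and $s_n^z$, so

$$\Theta s_n^a=-s_n^a\Theta\qquad(a=x,y,z).\tag{1}$$

Let $h$ be any Hermitian operator on $V$. For each of finitely many crossing bonds $A$, let $\mathbf S_A=\sum_n j_{A,n}\mathbf s_n$ with real coefficients $j_{A,n}$. The Hamiltonian on $V\otimes V$ is

$$H=h\otimes1+1\otimes\Theta h\Theta^{-1}+\sum_{A,a}S_A^a\otimes S_A^a.\tag{2}$$

The total spin is $\mathbf J=\mathbf S\otimes1+1\otimes\mathbf S$. A *singlet* is a vector annihilated by $\mathbf J$.

The *coefficient matrix* $c$ of a vector $\psi$ is defined by
$$\psi=\sum_{\alpha,\beta}c_{\alpha\beta}\,e_\alpha\otimes Re_\beta .$$
We call $\psi$ *positive* if $c$ is positive semidefinite. Let $\Xi$ be the vector with $c=1$, so that $\langle\Xi,\psi\rangle=\operatorname{tr}c$.

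**Theorem.** *Let $\Omega$ be the orthogonal projection of $\Xi$ onto the ground space of $H$.*

**(a)** *$\Omega$ is a positive ground state, and its singlet component is nonzero.*

**(b)** *If total spin is a good quantum number, that is, $[H,\mathbf J^2]=0$, then $\Omega$ is a singlet.*

**(c)** *(Ice rule.) For every ground state $\psi$, every crossing bond $A$ and every component $a$,*
$$\langle\psi,(S_A^a\otimes1+1\otimes S_A^a)\psi\rangle=0 .$$

**Relation to the original statement.** Lieb and Schupp [1] write the right-hand Hamiltonian as $\tilde h=RhR^{-1}$, whereas (2) has $\Theta h\Theta^{-1}=R\bar hR^{-1}$. For real $h$ the two agree. The Theorem then contains their result, and removes their assumption of rotation invariance for the $y$-component of the ice rule.

The wording of [1] also admits non-real $h$. In that generality, with $\tilde h$ on the right, all three conclusions are false (Section 5). With (2), they hold for every $h$.

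## 2. Earlier proofs and what is new

The simplest earlier proof of all three conclusions that I know is the one Lieb and Schupp gave in [2], for real $h$ and checkerboard crossing bonds. It builds on Lieb's spin reflection positivity [3] and has three separate parts.

1. *Positivity.* Reduce to Hermitian $c$, diagonalize it, and show that replacing $c$ by $|c|$ does not raise the energy.
2. *Positive singlet.* Use the overlap with $\Xi$. Then decompose both halves into spin multiplets and identify the projection onto spin zero with a partial trace, which preserves positivity.
3. *Ice rule.* Introduce Hamiltonians $H(b)$ with a field on one bond. Prove the ground state energy bound $E_b\ge E_0$ by a second reflection argument in a different basis, and let $b\to0$.

The general treatment in [1] follows the same plan, using the trace inequality of Kennedy, Lieb and Shastry [4]. There the bound $E_b\ge E_0$ is only sketched. See [5] for an exposition and [6, 7] for extensions.

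Positive ground states can also be obtained from Perron–Frobenius theory. Zhao and Liu [8] do this with the Trotter formula and completely positive maps, and they describe the whole ground space. Their canonical ground state is the vector $\Omega$ above.

I borrow the vector $\Xi$ from [1, 2], and the comparison of a state with its two reflected states from [4] (see also [9]). Discarding the last term of identity (5) below gives the known reflection inequality. Antilinear reflections are standard [8, 10].

To my knowledge, the following points are new.

- **The ice rule is read off from that last term.** The computation that proves positivity also proves the ice rule, so part 3 disappears. The bound $E_b\ge E_0$ becomes a corollary.
- **A nearest-point argument gives positivity and spin zero in the same vector.** This replaces the multiplet decomposition in part 2. The reduction to Hermitian $c$ in part 1 is not needed either.
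- **A counterexample shows that the conjugation in (2) cannot be omitted**, even when $h$ is rotation invariant.

Section 3 is the entire proof. It uses no result from the references or from the later sections.

## 3. Proof of the Theorem

Add a constant to $h$ so that the lowest eigenvalue of $H$ is $0$. Then $\mathcal E(\psi)=\langle\psi,H\psi\rangle$ is nonnegative and vanishes exactly on the ground space. Below, $X$ runs over the operators $S_A^a$, and $M_X=X\otimes1+1\otimes X$.

**The identity.** The vector $u\otimes\Theta v$ has coefficient matrix $uv^*$. The singular value decomposition of $c$ therefore writes any $\psi\neq0$ as
$$\psi=\sum_k\sigma_k\,u_k\otimes\Theta v_k ,$$
with $\sigma_k>0$ and orthonormal families $(u_k)$, $(v_k)$. Define two positive vectors
$$\psi_u=\sum_k\sigma_k\,u_k\otimes\Theta u_k,\qquad \psi_v=\sum_k\sigma_k\,v_k\otimes\Theta v_k .$$
For an operator $Y$ on $V$, write $Y^u_{kl}=\langle u_k,Yu_l\rangle$ and $Y^v_{kl}=\langle v_k,Yv_l\rangle$. Antiunitarity gives $\langle\Theta v_k,\Theta Yv_l\rangle=\overline{Y^v_{kl}}$, and (1) gives $X\Theta=-\Theta X$. Hence

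$$\langle\psi,M_X\psi\rangle=\sum_k\sigma_k^2\,(X^u_{kk}-X^v_{kk}),\tag{3}$$

$$\mathcal E(\psi)=\sum_k\sigma_k^2\,(h^u_{kk}+h^v_{kk})-\sum_{X,k,l}\sigma_k\sigma_l\operatorname{Re}\big(X^u_{kl}\overline{X^v_{kl}}\big).\tag{4}$$

Apply (4) also to $\psi_u$ and $\psi_v$, and complete the square:

$$\boxed{\;2\mathcal E(\psi)=\mathcal E(\psi_u)+\mathcal E(\psi_v)+\sum_{X,k,l}\sigma_k\sigma_l\,\big|X^u_{kl}-X^v_{kl}\big|^2\;}\tag{5}$$

**Proof of (c).** Let $\psi$ be a ground state. The left side of (5) is zero and every term on the right is nonnegative, so every term vanishes. Thus $\psi_u$ is a ground state, and $X^u_{kl}=X^v_{kl}$ for all $X,k,l$. By (3), $\langle\psi,M_X\psi\rangle=0$.

**Proof of (a) and (b).** The ground state $\psi_u$ just found has $\langle\Xi,\psi_u\rangle=\sum_k\sigma_k>0$, so $\Omega\ne0$. Now take $\psi=\Omega$. The ground state $\Omega_u$ has the same norm as $\Omega$, and
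$$\operatorname{Re}\langle\Xi,\Omega\rangle=\sum_k\sigma_k\operatorname{Re}\langle v_k,u_k\rangle\le\sum_k\sigma_k=\langle\Xi,\Omega_u\rangle .$$
So $\Omega_u$ is at least as close to $\Xi$ as $\Omega$ is. But $\Omega$ is the unique point of the ground space nearest to $\Xi$. Hence $\Omega=\Omega_u$, which is positive.

By (1), $J^a$ acts on coefficient matrices as $c\mapsto S^ac-cS^a$. Therefore $\Xi$ is a singlet, and $\langle\Xi,\Omega\rangle>0$ completes (a). If $\mathbf J^2$ commutes with $H$, it commutes with the projection $P$ onto the ground space. Then $\mathbf J^2\Omega=P\mathbf J^2\Xi=0$, which is (b). ∎

## 4. The auxiliary results of Lieb and Schupp

The proof bypasses two intermediate results of [1] that have some interest of their own. Both follow quickly.

**The field bound.** Let $E_0$ be the ground state energy of $H$, and let $\psi$ be any unit vector, so that $\sum_k\sigma_k^2=1$. Keep only the squares with $k=l$ in (5), and apply the Cauchy–Schwarz inequality to (3). This gives
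$$\langle\psi,H\psi\rangle-E_0\ \ge\ \frac12\sum_{X,k}\sigma_k^2\,(X^u_{kk}-X^v_{kk})^2\ \ge\ \frac12\sum_X\langle\psi,M_X\psi\rangle^2 .$$
Since $m^2/2\ge bm-b^2/2$ for real $m$ and $b$, we obtain
$$H-\sum_Xb_XM_X+\frac12\sum_Xb_X^2\ \ge\ E_0$$
for all real $b_X$. This is $E_b\ge E_0$, with fields allowed on all crossing bonds and in all directions at once.

**Projection onto spin zero preserves positivity.** A spin rotation $U$ of $V$, applied to both halves, acts as $c\mapsto UcU^*$. The projection onto singlets is the average of these maps over $SU(2)$, and each of them preserves positive semidefiniteness.

## 5. The conjugation cannot be omitted

This section serves only to justify the form of (2). Consider the Hamiltonian as literally written in [1]:
$$H'=h\otimes1+1\otimes\tilde h+\sum_{A,a}S_A^a\otimes S_A^a,\qquad\tilde h=RhR^{-1}.$$
Section 4 of [1] uses that the terms $\operatorname{tr}cc^*h+\operatorname{tr}(c^*c)^Th$ are unchanged when $c=\pm c^T$ is replaced by $\sqrt{cc^*}$. This holds for real $h$. It can fail otherwise, because $\sqrt{cc^*}$ need not be symmetric.

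For a first example, take one spin $\frac12$ on each side, one bond $\mathbf S_A=\mathbf s$, and $h=\tilde h=2s^y$. Then $H'$ commutes with $\mathbf J^2$. The singlet has energy $-\frac34$, while the unique ground state is the triplet state with $J^y=-1$ and energy $-\frac74$.

The next example is rotation invariant. It also violates the ice rule, which [1] asserts whenever $h=\tilde h$.

**Proposition.** *Take four spins $\frac12$ on each side and the four bonds $\mathbf S_A=\mathbf s_n$, $n=1,\dots,4$. There is an $SU(2)$-invariant $h$, so that $\tilde h=h$, for which $H'$ has no singlet ground state, has no positive ground state, and has a ground state violating the ice rule.*

*Proof.* Let $\chi\in V$ be the normalized product of singlets on the pairs $(1,3)$ and $(2,4)$. Then $s_3^a\chi=-s_1^a\chi$ and $s_4^a\chi=-s_2^a\chi$, and the seven vectors $\chi$, $2s_1^a\chi$, $2s_2^a\chi$ are orthonormal. The vectors
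$$\tau_a=\sqrt2\,(s_1^a+is_2^a)\chi\qquad(a=x,y,z)$$
form an orthonormal Cartesian basis of a spin-one multiplet. They satisfy

$$\langle\chi,s_n^a\chi\rangle=0,\qquad\langle\chi,s_n^a\tau_b\rangle=\frac{i^{\,n-1}}{\sqrt8}\,\delta_{ab},\qquad\langle\tau_b,s_n^a\tau_d\rangle=\frac14\langle\tau_b,S^a\tau_d\rangle.\tag{6}$$

The first two formulas follow from orthonormality. For the third, the cyclic shift $n\mapsto n+1$ sends $\chi$ to $-\chi$ and each $\tau_a$ to $i\tau_a$, so the matrix element does not depend on $n$.

Let $W=\operatorname{span}(\chi,\tau_x,\tau_y,\tau_z)$. Define $h$ to be $0$ on $\chi$, $\frac14$ on each $\tau_a$, and $48$ on $W^\perp$. This operator is $SU(2)$-invariant. The crossing term $C=\sum_{n,a}s_n^a\otimes s_n^a$ has norm $3$.

*The ground state energy is at most $-\frac14$.* For $\phi=(\chi\otimes\tau_z-\tau_z\otimes\chi)/\sqrt2$, formula (6) gives
$$\langle\phi,H'\phi\rangle=\frac14-\sum_n|\langle\chi,s_n^z\tau_z\rangle|^2=-\frac14 .$$

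*Every singlet has energy at least $-\frac15$.* The singlets in $W\otimes W$ are spanned by $\xi=\chi\otimes\chi$ and $\eta=3^{-1/2}\sum_a\tau_a\otimes\tau_a$. By (6),
$$\langle\xi,H'\xi\rangle=0,\qquad\langle\xi,H'\eta\rangle=\frac{\sqrt3}{8}\sum_{n=1}^4(-1)^{n-1}=0,$$
$$\langle\eta,H'\eta\rangle=\frac12+\frac14\sum_a\langle\eta,(S^a\otimes S^a)\eta\rangle=\frac12+\frac14(-2)=0 .$$
Write a unit singlet as $\psi=\psi_0+\psi_1$ with $\psi_0\in W\otimes W$ and $\psi_1\perp W\otimes W$, and put $t=\|\psi_1\|$. Since $W$ is rotation invariant, $\psi_0$ is a singlet, so $\langle\psi_0,H'\psi_0\rangle=0$. The operator $h\otimes1+1\otimes h$ preserves $W\otimes W$ and is at least $48$ on its orthogonal complement. Using $\|C\|=3$,
$$\langle\psi,H'\psi\rangle\ge-6t+45t^2\ge-\frac15 .$$

So no ground state is a singlet. As $H'$ is rotation invariant, its ground space is orthogonal to all singlets, and in particular to $\Xi$. Every ground state thus has $\operatorname{tr}c=0$ and cannot be positive.

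Finally, the ground space contains a multiplet of nonzero spin, and hence a state with $\langle J^z\rangle\ne0$. Since $J^z=\sum_n(s_n^z\otimes1+1\otimes s_n^z)$, this state violates the ice rule on at least one bond. ∎
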